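\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Two-loop boundary of dimensional reduction in the driven random field $O(N)$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-temperature critical point of the driven random field $O(N)$ model in $D$ dimensions maps onto that of the pure model in $D-1$ dimensions, provided that the renormalized disorder has no cusp. One-loop theory has placed the limit of this dimensional reduction at $N=10$ near $D=3$. We derive the two-loop functional renormalization group equation in $D=3+\epsilon$ and determine the boundary through order $\epsilon$. The cuspless fixed point disappears at $N=10+0.421\epsilon$, but it is already unstable to a cusp below $N=6+2\sqrt5+0.277\epsilon$. All coefficients are obtained in closed form. Both thresholds increase with dimension, whereas their equilibrium counterparts decrease. We also find the leading deviation of the anomalous dimension just below the upper threshold. Finally, we calculate the cusp eigenvalue to order $1/N$ for all $3<D<5$, which provides an independent test of the two-loop result.
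\end{abstract}
\maketitle

\section{Introduction}

Perturbation theory predicts that a random field magnet has the critical exponents of a pure magnet in two fewer dimensions \cite{DR}. In the functional renormalization group (FRG), this prediction fails when the renormalized correlator of the random field acquires a cusp \cite{Fisher,Feldman}. For the equilibrium random field $O(N)$ model, the boundary of this failure is known to two loops \cite{LDW,TT,SMI,Baczyk}. The cuspless fixed point disappears at $N=18-\frac{49}{5}(D-4)$. It loses stability against a cusp slightly earlier, at
$N=2(4+3\sqrt3)-\frac32(2+3\sqrt3)(D-4)$. Reference~\cite{TTB} gives a recent account.

Much less is known when the system moves through the disorder. Following work on moving vortex lattices \cite{moving}, Haga introduced the driven random field $O(N)$ model (DRF$O(N)$M) and argued that it reduces to the pure model in $D-1$ dimensions \cite{Haga17}. From one-loop equations in $D=3+\epsilon$, he concluded that the reduction fails for $2<N<10$ and holds for $N\ge10$. He later extended the approach to driven elastic manifolds \cite{Haga19}. To our knowledge, the dependence of the threshold on $D$ has not been calculated, and the stability of the cuspless fixed point against a cusp has not been examined.

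We solve both problems. With $\lambda=\ln(4/3)$, the cuspless fixed point disappears at
\begin{equation}
N_{\rm DR}=10+\Bigl(\frac{34}{9}-\frac{35}{3}\lambda\Bigr)\epsilon+O(\epsilon^2)\simeq10+0.421\,\epsilon ,
\label{NDR}
\end{equation}
and it is unstable to a cusp below
\begin{equation}
N_{\rm cusp}=6+2\sqrt5+\Bigl(\frac{49}{30}+\sqrt5-\frac{129+54\sqrt5}{20}\lambda\Bigr)\epsilon+O(\epsilon^2)\simeq10.472+0.277\,\epsilon .
\label{Ncusp}
\end{equation}
Thus the range in which dimensional reduction is stable differs from $N\ge10$ even at leading order.

We proceed in four steps. (i) We treat the driven model as a Langevin equation for replicas with a common noise, and renormalize the noise covariance to two loops. (ii) We expand the resulting functional equation at small angles. (iii) We apply the cusp criterion developed for equilibrium in Refs.~\cite{SMI,Baczyk}. (iv) We test the result by a separate $1/N$ calculation. The derivations are at the level of renormalized perturbation theory and matched asymptotic expansions.

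Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:DR} explains which quantities decide the fate of dimensional reduction. The two-loop equation is derived in Sec.~\ref{sec:FRG} and analyzed in Sec.~\ref{sec:results}. Section~\ref{sec:summary} summarizes the results and their limits.

\section{Model}
\label{sec:model}

At zero temperature the DRF$O(N)$M obeys \cite{Haga17}
\begin{equation}
\Gamma(\partial_t+v\partial_x)\bm\phi=K\nabla^2\bm\phi-U'(|\bm\phi|^2/2)\bm\phi+\bm h(\bm r),
\end{equation}
where $\bm h$ is a Gaussian white random field. The perturbation theory involves only time-independent fields. Since $x$ scales approximately as $r_\perp^2$, the term $K\partial_x^2\bm\phi$ is irrelevant. Near $D=3$ the amplitude mode is also irrelevant, and we set $|\bm\phi|=1$. With $\tau=Kx/(\Gamma v)$ we obtain
\begin{equation}
\partial_\tau\bm\phi=\nabla_\perp^2\bm\phi+|\nabla_\perp\bm\phi|^2\bm\phi+\bm\xi(\bm\phi;\tau,\bm r_\perp)
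\label{Langevin}
\end{equation}
in $d=D-1=2+\epsilon$ transverse dimensions. Here $\bm\xi$ is the random force tangent to the sphere. We write $m=N-2$ and assume $m>0$ unless stated otherwise.

The covariance of $\bm\xi$ at two points $\bm\phi_1,\bm\phi_2$ of the sphere is a marginal function:
\begin{equation}
\overline{\xi^\alpha(\bm\phi_1;\tau,\bm r_\perp)\,\xi^{\beta'}(\bm\phi_2;0,\bm 0)}=2g\,C^{\alpha\beta'}(\bm\phi_1,\bm\phi_2)\,\delta(\tau)\delta^d(\bm r_\perp).
\end{equation}
Unprimed and primed indices refer to orthonormal frames at $\bm\phi_1$ and $\bm\phi_2$. We normalize $C=\openone$ at $\bm\phi_1=\bm\phi_2$, and absorb the angular factor $S_d=2/[(4\pi)^{d/2}\Gamma(d/2)]$ into $g$. Higher cumulants are irrelevant by power counting.

Let $u$ be the angle between the two points and $z=\cos u$. We relate the two frames by parallel transport along the connecting geodesic, whose direction is $\bm n$. By $O(N)$ symmetry,
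\begin{equation}
C=\openone-w,\qquad w=w_L(u)\,\bm n\bm n^T+w_T(u)\,(\openone-\bm n\bm n^T).
\end{equation}
The functions of Ref.~\cite{Haga17} are $\delta_{00}=gf$ and $\delta_{21}=gh$, where
\begin{equation}
w_T=1-f,\qquad w_L=1-zf+(1-z^2)h .
\end{equation}
The bare random field has $f=1$ and $h=0$.

\section{Dimensional reduction}
\label{sec:DR}

Equation~(\ref{Langevin}) is causal in $\tau$, so a single replica is sensitive only to the covariance at coincident points. As long as $C$ has no cusp, the one-replica theory is therefore the relaxational (model A) dynamics of the pure sigma model at temperature $g$ \cite{Haga17,Haga19}. In minimal subtraction, with $l$ the logarithm of the length scale, it gives \cite{BZJ}
\begin{equation}
\partial_lg=-\epsilon g+mg^2+mg^3+\dots,\qquad g^*=\frac{\epsilon}{m}-\frac{\epsilon^2}{m^2}+\dots .
\label{betag}
\end{equation}
The anisotropy exponent $\zeta$, defined by $x\sim r_\perp^\zeta$, is then the dynamic exponent of model A.

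A cusp $w\simeq\kappa u\,\openone$ changes the flow of $g$ at order $\kappa^2$ and destroys this correspondence. Two conditions are thus needed. The coefficients of $u^2$ in $w$ must have a fixed point, and a small $\kappa$ must decay there. Both conditions concern only the neighborhood of $u=0$.

They can also be tested without the ``anomalous'' terms that make nonanalytic two-loop calculations ambiguous \cite{LDW,TT}. At linear order, a perturbation that vanishes at $u=0$ enters only through its derivatives at the background angle $u\neq0$, where they are well defined.

\section{FRG formalism}
\label{sec:FRG}

\subsection{Perturbation theory}

We regard two replicas as one field on the product of two spheres and use geometric notation \cite{Friedan}. Capital indices run over both tangent spaces. The full noise covariance is $2gG^{IJ}$, with
\begin{equation}
G=\begin{pmatrix}\openone&C\\ C^T&\openone\end{pmatrix}.
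\end{equation}
In terms of the covariant derivative $\nabla_I$, we define
\begin{equation}
\mathcal G=\tfrac12G^{IJ}\nabla_I\nabla_J,\qquad
\mathcal D_\mu=G^{\mu I}\nabla_I,\qquad
\mathcal D_{\mu\nu}=G^{\mu I}G^{\nu J}\nabla_I\nabla_J .
\end{equation}
On scalars, $\mathcal G$ is the generator of the two-point motion in an isotropic Brownian flow on the sphere \cite{Raimond}.

We expand each replica about its own uniform background, $\bm\phi=(\sqrt{1-\pi^2},\bm\pi)$, and denote coordinate derivatives at $\bm\pi=0$ by a comma. The diagonal blocks of $G$ are $\delta^{\mu\nu}-\pi^\mu\pi^\nu$, so their first derivatives vanish. The connection is $\pi^\alpha\delta_{\mu\nu}+O(\pi^3)$. Hence, for a vector field $W$,
\begin{equation}
W^\alpha_{,\mu\nu}=\nabla_\mu\nabla_\nu W^\alpha-\delta_{\alpha\mu}W^\nu .
\label{coord}
\end{equation}

We use the response field $\hat\pi$, the It\^o prescription, and dimensional regularization. At momentum $\bm q$, the response propagator is $e^{-q^2\tau}$ for $\tau>0$, and the correlator is $gG^{IJ}e^{-q^2|\tau|}/q^2$. Noise vertices arise from the Taylor expansion of $g\hat\pi_I\hat\pi_JG^{IJ}(\pi)$.

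The lowest elastic vertex comes from $\pi^\alpha(\nabla\pi)^2=\frac16V^\alpha_{\mu\nu\rho}\pi^\mu\pi^\nu\pi^\rho$. For three momenta with zero sum, put $y_i=q_i^2$ and $\Sigma=y_1+y_2+y_3$. Then
\begin{equation}
V^\alpha_{\mu\nu\rho}=v_1\delta_{\alpha\mu}\delta_{\nu\rho}+v_2\delta_{\alpha\nu}\delta_{\mu\rho}+v_3\delta_{\alpha\rho}\delta_{\mu\nu},
\qquad v_i=\Sigma-2y_i .
\end{equation}

The flow of $C$ follows from the one-particle irreducible vertex with external legs $\hat\pi_\alpha\hat\pi_{\beta'}$ at zero momentum and frequency. The renormalizations of $\pi$, $\hat\pi$, and $\tau$ are those of a single replica. At $\bm\pi=0$ they multiply all blocks of $G$ by the same function of $g$, so they drop out of the normalized function $C$.

At one loop the only graph is $\frac12gG^{IJ}C_{,IJ}=g(\mathcal GC-C)$, where we used Eq.~(\ref{coord}). The second term is also common to all blocks and drops out.

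\subsection{Two-loop diagrams}

A two-loop graph either factorizes or consists of three lines joining two vertices with three internal legs each. Factorized graphs have only double poles after subtraction of their subdivergences, and do not contribute to the flow.

In the other graphs, causality forbids an internal response leg at the latest vertex. This leaves four cases.
\begin{enumerate}
\item[(a)] Both external legs belong to one noise vertex with three internal legs.
\item[(b)] The external legs belong to two elastic vertices.
\item[(c)] One belongs to an elastic vertex, and the other to a noise vertex with three internal legs.
\item[(d)] One belongs to an elastic vertex, and the other to a noise vertex inserted in one of the three lines.
\end{enumerate}
In case (a), the two external legs cannot instead belong to a vertex inserted in a line, because one internal response leg would then point backward in time. In case (d), the three lines start at a vertex $\hat\pi_I\hat\pi_JG^{IJ}_{,K}\pi^K$. If both of its response lines end directly on the elastic vertex, the graph contains a first derivative of a diagonal block and vanishes. One of them must therefore end on the inserted vertex.

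Each interval between successive vertices is crossed by all three lines and gives $1/\Sigma$. Each correlator gives $1/y_i$. The corrections to $C^{\alpha\beta'}$ are $g^2$ times the momentum integrals of
\begin{align}
\text{(a)}\quad&C^{\alpha\beta'}_{,IJK}\,G^{IJ}_{,L}\,G^{LK}\,\frac1{y_3\Sigma},\nonumber\\
\text{(b)}\quad&\frac16V^\alpha_{\mu\nu\rho}V^{\beta'}_{\mu'\nu'\rho'}\,C^{\mu\mu'}C^{\nu\nu'}C^{\rho\rho'}\,\frac1{y_1y_2y_3\Sigma},\nonumber\\
\text{(c)}\quad&\frac12V^\alpha_{\mu\nu\rho}\,C^{\mu\beta'}_{,IJ}\,G^{I\nu}G^{J\rho}\,\frac1{y_2y_3\Sigma}+(1\leftrightarrow2),\nonumber\\
\text{(d)}\quad&2V^\alpha_{\mu\nu\rho}\,C^{\mu\beta'}_{,I}\,G^{I\nu}_{,J}\,G^{J\rho}\,\frac1{y_3\Sigma^2}+(1\leftrightarrow2).
\end{align}
Here $(1\leftrightarrow2)$ exchanges the replicas. To count the prefactors, note that the effective force correlator is twice the covariance, that a noise vertex carries $2G$, and that $V$ already sums over the assignments of three lines to its legs.

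Let $[\,\cdot\,]$ denote the contribution of an integrand to the flow. Appendix~\ref{app:int} shows that
\begin{gather}
\Bigl[\frac1{y_3\Sigma}\Bigr]=\frac\lambda4,\qquad
\Bigl[\frac{v_1^2}{y_1y_2y_3\Sigma}\Bigr]=-2\lambda,\qquad
\Bigl[\frac{v_1v_2}{y_1y_2y_3\Sigma}\Bigr]=\lambda,\qquad
\Bigl[\frac{v_1}{y_2y_3\Sigma}\Bigr]=\lambda,\nonumber\\
\Bigl[\frac{v_{2,3}}{y_2y_3\Sigma}\Bigr]=-\frac\lambda2,\qquad
\Bigl[\frac{v_{1,2}}{y_3\Sigma^2}\Bigr]=\frac16,\qquad
\Bigl[\frac{v_3}{y_3\Sigma^2}\Bigr]=\frac\lambda4-\frac13 .
\label{brackets}
\end{gather}

\subsection{RG equation}

We define three covariant tensors:
\begin{align}
X^{\alpha\beta'}&=G^{IJ}(\nabla_IC^{\mu\nu'})\,\nabla_J\nabla_\mu\nabla_{\nu'}C^{\alpha\beta'},\nonumber\\
Y^{\alpha\beta'}&=\mathcal D_{\mu\mu}C^{\alpha\beta'}-\mathcal D_{\alpha\mu}C^{\mu\beta'}+(1\leftrightarrow2),\nonumber\\
Z^{\alpha\beta'}&=(\nabla_{\nu'}C^{\alpha\beta'})\mathcal D_\mu C^{\mu\nu'}
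+(\nabla_{\nu'}C^{\mu\beta'})\bigl(\mathcal D_\mu C^{\alpha\nu'}-2\mathcal D_\alpha C^{\mu\nu'}\bigr)+(1\leftrightarrow2).
\end{align}
Also let
\[
E=(\nabla_{\nu'}C^{\mu\beta'})\mathcal D_\alpha C^{\mu\nu'}+(1\leftrightarrow2),\qquad
H=CC^TC-C\,{\rm tr}(CC^T).
\]
Equation~(\ref{coord}) implies
\begin{equation}
G^{\mu I}G^{\nu J}C^{\rho\beta'}_{,IJ}=\mathcal D_{\mu\nu}C^{\rho\beta'}-\delta_{\rho\mu}C^{\nu\beta'}-C^{\mu\beta'}(CC^T)^{\nu\rho}.
\end{equation}
Using this identity and Eqs.~(\ref{coord}) and (\ref{brackets}), the four graphs give
\begin{equation}
\text{(a)}=\tfrac\lambda2(X-E),\qquad\text{(b)}=\lambda H,\qquad
\text{(c)}=\tfrac\lambda2Y-\lambda H,\qquad\text{(d)}=\tfrac\lambda2E+\tfrac13Z .
\end{equation}
The terms $E$ and $H$ cancel, and we obtain the two-loop FRG equation
\begin{equation}
\boxed{\;\partial_lC=g\,\mathcal GC+g^2\Bigl[\frac\lambda2(X+Y)+\frac13Z\Bigr]+O(g^3)\;}
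\label{FRG}
\end{equation}
For a cuspless $C$, the right-hand side vanishes at $u=0$, as shown below, so the normalization is preserved. Equation~(\ref{FRG}) applies to cuspless correlators and to their linear perturbations.

In components, the one-loop term reads
\begin{align}
g^{-1}\partial_lf&=\mathcal Gf-f(1-zf)+h[(1+z^2)f-2z],\nonumber\\
g^{-1}\partial_lh&=\mathcal Gh-2w_L(\partial_zf+2z\partial_zh)+h[4zf+2(2z^2-1)h-m-2],
\label{oneloop}
\end{align}
where $\mathcal G=w_L\partial_u^2+m(z-f)(\sin u)^{-1}\partial_u$ on scalars. Together with the one-loop part of Eq.~(\ref{betag}), these are exactly the equations of Ref.~\cite{Haga17}.

\subsection{Small-angle limit}

We keep terms of order $u^2$, and terms linear in a perturbation of order $u^\sigma$. Let $\bm u=u\bm n$, let $\partial_\mu=\partial/\partial u^\mu$, and set
\[
\theta=u\partial_u,\qquad P=u^2\openone-\bm u\bm u^T,\qquad \Xi=P+m\,\bm u\bm u^T .
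\]
Appendix~\ref{app:small} reduces Eq.~(\ref{FRG}) to
\begin{equation}
\partial_lw=g\Bigl[w^{\mu\nu}\partial_\mu\partial_\nu w-\frac m2\theta w+\frac12\Xi\Bigr]-g^2\Bigl[\frac\lambda2(X+Y)+\frac13Z\Bigr],
\label{wflow}
\end{equation}
where
\begin{align}
X&=-2w^{\rho\gamma}(\partial_\gamma w^{\mu\nu})\partial_\rho\partial_\mu\partial_\nu w+\Xi^{\mu\nu}\partial_\mu\partial_\nu w-\Xi,\nonumber\\
Y_L&=2m[(\theta+1)w_L-u^2],\nonumber\\
Y_T&=2(m-1)(\theta+1)w_T+2w_L+(m-1)u^2,\nonumber\\
Z_L&=2m[w_L-w_T-\theta w_L]-mu^2,\nonumber\\
Z_T&=2(1-m)\theta w_T-4(w_L-w_T)-2u^2 .
\label{XYZ}
\end{align}

\section{Results}
\label{sec:results}

\subsection{Analytic fixed point}

Write $w=\frac12(p\,u^2\openone+b\,\bm u\bm u^T)+\dots$ and $a=p+b$. In the notation of Ref.~\cite{Haga17}, $p=\delta_{00}'(1)/g$ and $b=1+2\delta_{21}(1)/g$. Equations~(\ref{wflow}) and (\ref{XYZ}) close on these two couplings:
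\begin{align}
\partial_lp={}&g[(m+1)p^2+(2b-m)p+1]\nonumber\\
&-g^2\Bigl\{\lambda[(5m-2)p+m-2+2b]-\tfrac43[(m-1)p+b+1]\Bigr\},\label{pflow}\\
\partial_lb={}&g(b-1)(b-m+1)\nonumber\\
&-g^2\Bigl\{\lambda[2p+(4m-2)(b-1)]-\tfrac23[2p+(m-2)(b+1)]\Bigr\}.\label{bflow}
\end{align}

At leading order $b=1$ or $b=m-1$. In either case, a real $p$ requires $m\ge8$. The second choice then gives $p<0$, which violates positivity of the covariance. On the first branch,
\begin{equation}
b^*=1+gb_1,\qquad b_1=\frac43+\Bigl(\frac43-2\lambda\Bigr)\frac p{m-2}.
\end{equation}
The fixed-point condition for $p$ becomes $F+gS=0$, with
\begin{align}
F&=(m+1)p^2-(m-2)p+1,\nonumber\\
S&=\frac43\Bigl[(m+1)p+2+\frac{2p^2}{m-2}\Bigr]-\lambda\Bigl[(5m-2)p+m+\frac{4p^2}{m-2}\Bigr].
\label{FS}
\end{align}
The smaller root is the stable one.

For $g\to0$ the two roots merge at $m=8$ and $p=1/3$, which is the threshold of Ref.~\cite{Haga17}. At this point
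\begin{equation}
\partial_pF=0,\qquad\partial_mF=-\frac29,\qquad S=\frac{544}{81}-\frac{560}{27}\lambda,\qquad g^*=\frac\epsilon8 .
\end{equation}
The merging point therefore moves by $\delta m=\frac92g^*S$. This is Eq.~(\ref{NDR}).

\subsection{Stability against a cusp}

Consider a perturbation with $\delta w_L,\delta w_T\propto u^\sigma$. The leading amplitudes obey a closed linear system of two equations. At one loop its eigenvectors are the isotropic tensor $u^\sigma\openone$ and the traceless tensor. Their eigenvalues are $g[\omega_\sigma+b\pm(m+1)p]$, respectively, where
\begin{equation}
\omega_\sigma=\frac a2\sigma(\sigma-1)+\frac m2\sigma(p-1).
\end{equation}
A positive eigenvalue means a relevant perturbation.

The isotropic mode has the larger eigenvalue. To find its two-loop correction, we apply the linearization of Eq.~(\ref{XYZ}) to $u^\sigma\openone$ and project out the traceless part. This amounts to taking $(\delta w_L+m\,\delta w_T)/(m+1)$, and gives
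\begin{align}
X_\sigma&=m\sigma^2-\sigma(\sigma-2)\bigl[a^2(\sigma-1)+mp(a+b)\bigr],\nonumber\\
Y_\sigma&=\frac{2m(m\sigma+m+1)}{m+1},\qquad Z_\sigma=-\frac{2m^2\sigma}{m+1}.
\end{align}
The eigenvalue is thus
\begin{equation}
\Lambda_\sigma=g[\omega_\sigma+b+(m+1)p]-g^2\Bigl[\frac\lambda2(X_\sigma+Y_\sigma)+\frac13Z_\sigma\Bigr].
\label{Lambda}
\end{equation}

For the cusp, $\sigma=1$, we have $\Lambda_1=g^*(\Phi+g^*\Psi)$ with
\begin{align}
\Phi&=\Bigl(\frac{3m}2+1\Bigr)p+1-\frac m2,\nonumber\\
\Psi&=b_1+\frac{2m^2}{3(m+1)}-\frac\lambda2\Bigl[mp(p+2)+m+\frac{2m(2m+1)}{m+1}\Bigr].
\end{align}
At $N=10$ the leading term is $\Lambda_1=\epsilon/6>0$, so the fixed point is unstable there.

Eliminating $p$ from $F=\Phi=0$ gives $m(m^2-8m-4)=0$. The only solution with $m\ge8$ is
\begin{equation}
m_0=4+2\sqrt5,\qquad p_0=\sqrt5-2 .
\end{equation}
It lies on the stable branch, and $\Phi<0$ for $m>m_0$. At this point
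\begin{gather}
\partial_pF=-2,\qquad\partial_mF=11-5\sqrt5,\qquad\partial_p\Phi=7+3\sqrt5,\qquad\partial_m\Phi=\frac{3\sqrt5-7}2,\nonumber\\
S=\frac{17\sqrt5-21}3-\frac{7+13\sqrt5}2\lambda,\qquad
\Psi=\frac{155+17\sqrt5}{30}-\frac{235+97\sqrt5}{20}\lambda .
\end{gather}
We linearize $F+gS=0$ and $\Phi+g\Psi=0$ about $(m_0,p_0)$ and eliminate $\delta p$:
\begin{equation}
\frac{5-\sqrt5}2\,\delta m=\frac\epsilon{m_0}\Bigl[\Psi+\frac{7+3\sqrt5}2S\Bigr]
=\frac\epsilon{m_0}\Bigl[\frac{695+297\sqrt5}{30}-\frac{1455+657\sqrt5}{20}\lambda\Bigr].
\end{equation}
Solving for $\delta m$ gives Eq.~(\ref{Ncusp}).

The leading term of $\Lambda_\sigma$ is convex in $\sigma$, and $\Lambda_2<0$ on the stable branch. For $N>N_{\rm cusp}$, every singularity with $1\le\sigma\le2$ therefore decays. Singularities with $\sigma>2$ do not affect the flow of $g$, $p$, or $b$. Those with $\sigma<1$ make the one-loop flow of $g$ divergent and are excluded, as in equilibrium.

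There are consequently three regimes at small $\epsilon$. For $N>N_{\rm cusp}$, dimensional reduction is stable. For $N_{\rm DR}<N<N_{\rm cusp}$, the cuspless fixed point can be reached only if the cusp amplitude is exactly zero. For $2<N<N_{\rm DR}$, there is no such fixed point.

\subsection{Non-analytic fixed point near the threshold}
\label{sec:branch}

We now work at one loop, where the flow is valid for a cusp of finite amplitude \cite{Haga17}. If $f=1-\kappa u+\dots$, then $\mathcal GC\to-m\kappa^2\openone$ as $u\to0$. The flow of $g$ becomes
\[
\partial_lg=-\epsilon g+m(1-\kappa^2)g^2,
\]
and the terms $m\kappa^2f$ and $m\kappa^2h$ must be added to the right-hand sides of Eq.~(\ref{oneloop}). The transverse anomalous dimension is
\begin{equation}
\eta_\perp=g^*=\frac{\eta_{\rm DR}}{1-\kappa^2},\qquad\eta_{\rm DR}=\frac\epsilon{N-2}.
\end{equation}

For small $\kappa$ the cusp occupies a boundary layer $u\sim\kappa$. Such layers were studied in equilibrium in Ref.~\cite{Baczyk}. In the present case the layer equations have polynomial solutions, given in Appendix~\ref{app:layer}. Their solvability condition is
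\begin{equation}
6+2\sqrt5-N=A\kappa^2+o(\kappa^2),\qquad A=\frac{1560535+697873\sqrt5}{2850}\simeq1095.1 .
\label{A}
\end{equation}
Since $A>0$, the branch emerges continuously on the side where the cuspless fixed point is unstable. To leading order in $\epsilon$ and in $N_{\rm cusp}-N$,
\begin{equation}
\frac{\eta_\perp}{\eta_{\rm DR}}-1=\frac{N_{\rm cusp}-N}{A}\simeq9.13\times10^{-4}\,(N_{\rm cusp}-N).
\label{onset}
\end{equation}
The small slope makes this onset difficult to locate from a numerical solution for $\eta_\perp$.

\subsection{Large $N$ in general dimension}

The eigenvalue $\Lambda_\sigma$ can also be calculated at order $1/N$ for $2<d<4$, without using Eq.~(\ref{FRG}). We enforce the constraint by a multiplier $M$, so that the field obeys
$\partial_\tau\bm\phi=\nabla_\perp^2\bm\phi+M\bm\phi+\text{noise}$, with a noise of temperature $T$. An infinitesimal replica difference $\bm u$ satisfies
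\begin{equation}
\partial_\tau\bm u=\nabla_\perp^2\bm u+M\bm u+\bm\phi\,\delta M,
\end{equation}
where $\delta M$ is fixed by $\bm\phi\cdot\bm u=0$. The isotropic perturbation is the operator $\hat{\bm u}^2|\bm u|^\sigma$, with $\hat{\bm u}$ the response field. Its legs have dimensions $\Delta_u=(\epsilon+\eta)/2$ and $\Delta_{\hat u}=\Delta_u+\zeta$. We count graphs for even $\sigma$. The result is polynomial in $\sigma$, so it holds for general $\sigma$ in a background $\bm u\ne0$.

Let $R=(q^2-i\omega)^{-1}$ and $G_0=2T|R|^2$. The response of $\bm\phi^2$ to $M$ is $NT\Pi$, where, with $s=-i\omega$,
\begin{equation}
\Pi(q,s)=\int\frac{d^dr}{(2\pi)^d}\frac2{r^2[s+r^2+(\bm q-\bm r)^2]} .
\end{equation}
A Feynman parameter gives
\begin{equation}
\Pi(1,s)=\frac{\Gamma(2-d/2)}{(4\pi)^{d/2}}I(s),\qquad I(s)=\int_0^1dt\,\Bigl[\frac{t(2+2s-t)}4\Bigr]^{d/2-2}.
\end{equation}
The spectrum of $M$ is $\mathcal S=2N(G_0*G_0)/|NT\Pi|^2$. The Laplace transform of its time correlation is
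\begin{equation}
\hat{\mathcal S}(q,s)=\frac2{Ns}\bigl[\Pi(q,s)^{-1}-\Pi(q,0)^{-1}\bigr].
\end{equation}

Three vertex corrections occur at order $1/N$.

First, $M$ can be exchanged between two $u$ legs, or between the two $\hat u$ legs. This gives $\int\mathcal S|R|^2$, whose logarithmic coefficient is $\gamma_1=S_d\hat{\mathcal S}(1,1)$.

Second, $M$ can be exchanged between a $u$ leg and a $\hat u$ leg. This gives $\int\mathcal SR^2$, with coefficient $\gamma_2=-S_d\,\partial_s\hat{\mathcal S}(1,s)|_{s=1}$.

Third, both legs of a contracted pair $\bm u\cdot\bm u$ can originate from $\bm\phi\,\delta M$, which closes an index loop. Since $\delta M=-2\bm\phi\cdot\bm u/(NT\Pi)$, this multiplies the pair by
\begin{equation}
4N\int\frac{G_0\,(G_0*|R|^2)}{|NT\Pi|^2}=2\int\mathcal S|R|^2 .
\end{equation}
It thus contributes $2\gamma_1$, and the same holds for $\hat{\bm u}\cdot\hat{\bm u}$. Graphs that connect two legs through $\delta M$ without a closed index loop are of order $1/N^2$.

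With $K_d=4/[\Gamma(d/2)\Gamma(2-d/2)]$, the coefficients are
\begin{equation}
\gamma_1=\frac{K_d}N\Bigl[\frac1{I(1)}-\frac1{I(0)}\Bigr],\qquad
\gamma_2=\gamma_1+\frac{K_d}N\,\frac{(d-3)I(1)-(3/4)^{d/2-2}}{2I(1)^2}.
\end{equation}
In the second formula we used $2I'(1)=(d-3)I(1)-(3/4)^{d/2-2}$, which follows from the substitution $t\to(2+2s)t$. The known one-replica results \cite{HHM} are
\[
\eta=\frac{K_d(4-d)}{Nd\,I(0)},\qquad \zeta=2-\eta+\gamma_1 .
\]

There are $\frac12\sigma(\sigma-1)+1$ pairs of the first type, $2\sigma$ of the second, and $\frac12\sigma+1$ of the third. Adding their contributions to $d+\zeta-2\Delta_{\hat u}-\sigma\Delta_u$ gives
\begin{equation}
\Lambda_\sigma=-\frac\sigma2(D-3+\eta)+\Bigl[\frac{\sigma(\sigma+1)}2+2\Bigr]\gamma_1+2\sigma\gamma_2+O(N^{-2}).
\label{largeN}
\end{equation}
The cusp is therefore irrelevant at large $N$ for every $3<D<5$. In $D=4$, we have $I(0)=\pi$ and $I(1)=2\pi/3$, so
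\begin{equation}
\Lambda_1=-\frac12+\frac1N\Bigl(\frac{56}{3\pi^2}-\frac{12\sqrt3}{\pi^3}\Bigr)+\dots\simeq-\frac12+\frac{1.221}N .
\end{equation}

\subsection{Tests of the two-loop equation}

{\it Large $N$.} For small $\epsilon$, $I(0)=(4/\epsilon)[1+O(\epsilon^2)]$ and $I(1)=(2/\epsilon)[1+\lambda\epsilon/2+\dots]$. Hence
\[
N\eta=\epsilon-\epsilon^2,\qquad N\gamma_1=\epsilon-\lambda\epsilon^2,\qquad N\gamma_2=\Bigl(\frac13-\frac\lambda2\Bigr)\epsilon^2 .
\]
Equation~(\ref{largeN}) becomes
\begin{equation}
\Lambda_\sigma=-\frac{\sigma\epsilon}2+\frac1N\Bigl\{\Bigl(\frac{\sigma^2}2+2\Bigr)\epsilon
+\Bigl[\frac{7\sigma}6-\frac{\sigma^2+3\sigma+4}2\lambda\Bigr]\epsilon^2\Bigr\}+\dots .
\end{equation}
On the other hand, Eq.~(\ref{FS}) gives $mp^*=1-\lambda\epsilon$ at large $m$. Inserting this value, $b^*\to1$, and Eq.~(\ref{betag}) into Eq.~(\ref{Lambda}) yields the same expression for every $\sigma$. This tests both the rational and the logarithmic two-loop terms.

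{\it Anisotropy exponent.} The derivation of Eq.~(\ref{FRG}) also covers replicas with nearly independent noises. Perturb $C=0$ by $W^\alpha(\bm\phi_1)W^{\beta'}(\bm\phi_2)$, where $W$ generates a rotation. Since $\nabla^2W=-mW$ and $\nabla\cdot W=0$, the eigenvalue is $-mg-\lambda mg^2$.

A uniform rotation rate can be removed by passing to a rotating frame, so its eigenvalue is exactly $\zeta$. The variance of a white random rotation rate then has eigenvalue $2\zeta-(d+\zeta)$. Equating the two results gives
\begin{equation}
\zeta=2+(1-\lambda)\frac{\epsilon^2}{N-2}+O(\epsilon^3),
\end{equation}
which is the known dynamic exponent of the sigma model for general $N$ \cite{DMP}.

{\it Flat target.} For $m=0$, the two-loop terms cancel in the sum of Eqs.~(\ref{pflow}) and (\ref{bflow}). This leaves $\partial_la=ga^2$, as required for a two-body contact interaction. Equation~(\ref{Lambda}) gives
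\[
\Lambda_\sigma-\Lambda_0=\binom\sigma2ga+3\binom\sigma3\lambda(ga)^2 .
\]
At $ga=\epsilon$ this reproduces the two-loop anomalous exponent for the reunion of $\sigma$ interacting walkers \cite{MB}. It tests the third-derivative term in $X$, which the first two tests do not probe.

\section{Summary}
\label{sec:summary}

We have derived the two-loop FRG equation of the zero-temperature DRF$O(N)$M and located both boundaries of dimensional reduction through order $D-3$. The boundary that controls stability starts at $N=6+2\sqrt5$. The value $N=10$ marks the later disappearance of a fixed point that is already unstable. We have also obtained the onset of the deviation from dimensional reduction, Eq.~(\ref{onset}), and the cusp eigenvalue at order $1/N$ throughout $3<D<5$, Eq.~(\ref{largeN}).

The positive slopes in Eqs.~(\ref{NDR}) and (\ref{Ncusp}) distinguish the driven problem from equilibrium. Raising the dimension initially enlarges the range of $N$ in which dimensional reduction fails. This trend cannot persist, since the cusp has eigenvalue $-1$ at the Gaussian fixed point in $D=5$. The slopes should therefore not be used for a linear extrapolation to $D=4$.

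Our analysis of the fixed points is local in the angle $u$. This suffices to exclude a cuspless fixed point below $N_{\rm DR}$ and to establish its instability below $N_{\rm cusp}$. As in Ref.~\cite{Haga17}, we have not proved that the local solutions extend to the whole interval $0\le u\le\pi$. The matching that leads to Eq.~(\ref{onset}) assumes this extension. We have also not determined the two-loop terms that are nonlinear in the cusp amplitude. They are needed for the $O(\epsilon^2)$ exponents below $N_{\rm cusp}$, but they do not affect either threshold.

\appendix

\section{Two-loop integrals}
\label{app:int}

We use the measure $d^dq/[(2\pi)^dS_d]$, so that $\int_{q>1}q^{-2}=-1/\epsilon$. The contribution $[\,\cdot\,]$ is $-2$ times the residue of the simple pole after subtraction of subdivergences. It is linear in the integrand and independent of the infrared regulator. Three integrals suffice.

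The factorized integral leaves only $-1/\epsilon^2$, so $[1/(y_2y_3)]=0$.

For the other two, put $\bm q=\bm q_3$ and $\bm r=(\bm q_1-\bm q_2)/2$, so that $\Sigma=2r^2+\frac32q^2$. Then
\begin{equation}
\int_r\frac1\Sigma=-\frac1{2\epsilon}\Bigl(\frac{3q^2}4\Bigr)^{\epsilon/2}[1+O(\epsilon^2)] .
\end{equation}
After subtracting this pole, the integral of $1/(y_3\Sigma)$ is
\begin{equation}
-\frac1{2\epsilon}\int_1^\infty dq\,q^{\epsilon-1}\Bigl[\Bigl(\frac{3q^2}4\Bigr)^{\epsilon/2}-1\Bigr]
=-\frac1{4\epsilon^2}-\frac\lambda{8\epsilon}+O(1).
\end{equation}
Thus $[1/(y_3\Sigma)]=\lambda/4$.

The integrand $1/\Sigma^2$ has no subdivergence, and its logarithmic coefficient can be evaluated at $d=2$. Rescaling $\bm r$ and $\bm q$ gives a Jacobian $1/3$. The four-dimensional angular integral gives $2\pi^2/(2\pi)^2$. Hence $[1/\Sigma^2]=1/6$.

Using $y_1=\Sigma-y_2-y_3$ and the permutation symmetry of the measure, we find
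\begin{equation}
\Bigl[\frac{y_1}{y_2y_3\Sigma}\Bigr]=-\frac\lambda2,\qquad
\Bigl[\frac{y_1}{y_3\Sigma^2}\Bigr]=\frac12\Bigl(\frac\lambda4-\frac16\Bigr).
\end{equation}
Substituting $v_i=\Sigma-2y_i$ now gives all entries of Eq.~(\ref{brackets}).

\section{Small-angle expansion}
\label{app:small}

Let $\bm e_k$, $k=1,\dots,m$, be the directions normal to $\bm n$. Let $J_k$ and $J_k'$ act on unprimed and primed indices, respectively, with the generator $\bm e_k\bm n^T-\bm n\bm e_k^T$. Displacing an endpoint sideways rotates the geodesic frames. On an $O(N)$-invariant tensor this gives
\begin{equation}
\nabla_n=-\nabla_{n'}=\partial_u,\qquad
\nabla_k=\frac{zJ_k+J_k'}{\sin u},\qquad
\nabla_{k'}=-\frac{J_k+zJ_k'}{\sin u}.
\label{nabla}
\end{equation}
With $J_k^\pm=J_k\pm J_k'$, it follows that
\begin{align}
\mathcal G={}&w_L\partial_u^2+m\frac{z-1+w_T}{\sin u}\partial_u\nonumber\\
&+\frac14\sum_k\Bigl[w_T\cot^2\frac u2\,(J_k^+)^2+(2-w_T)\tan^2\frac u2\,(J_k^-)^2\Bigr].
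\end{align}
By invariance, $J_k^+$ acts on components as $u\partial_k$.

Define the matrices $j_\mu^{\alpha\beta}=\delta_{\mu\alpha}u^\beta-u^\alpha\delta_{\mu\beta}$. They satisfy $\sum_\mu j_\mu^2=-\Xi$ and $j_\mu^{\mu\beta}=mu^\beta$. Put $\hat w=w-P/2$, and let $j_\mu'$ denote the action of $j_\mu$ on primed indices. For small $u$ and invariant tensors $Q_1,Q_2$,
\begin{align}
\mathcal G&\simeq w^{\mu\nu}\partial_\mu\partial_\nu-\frac m2\theta+\frac{u^2}8\sum_k(J_k^-)^2,\qquad
\mathcal D_\mu\simeq\hat w^{\mu\nu}\partial_\nu+j_\mu',\nonumber\\
G^{IJ}\nabla_IQ_1\nabla_JQ_2&\simeq2w^{\mu\nu}\partial_\mu Q_1\partial_\nu Q_2+\frac{u^2}4\sum_k(J_k^-Q_1)(J_k^-Q_2).
\label{ops}
\end{align}
The neglected terms are smaller by a factor $u^2$. Since $uJ_k^-C\simeq2j_k$, the first formula gives the one-loop part of Eq.~(\ref{wflow}).

Dropping primes on components, we further have
\begin{gather}
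\mathcal D_\mu C\simeq-j_\mu,\qquad\nabla_{\nu'}C\simeq\partial_\nu w-\tfrac12j_\nu,\nonumber\\
Q^{\alpha\beta}_{\mu\nu}\equiv\nabla_\mu\nabla_{\nu'}C^{\alpha\beta'}\simeq\partial_\mu\partial_\nu w^{\alpha\beta}+\tfrac12(\delta_{\alpha\mu}\delta_{\beta\nu}-\delta_{\alpha\nu}\delta_{\beta\mu}).
\label{first}
\end{gather}

For $X$, we use the second line of Eq.~(\ref{ops}) with $Q_1=C$ and $Q_2=Q$. The contraction needed is
\begin{equation}
\sum_kj_k^{\mu\nu}(uJ_k^-Q)_{\mu\nu}=2\Xi^{\mu\nu}\partial_\mu\partial_\nu w-2\Xi .
\end{equation}
The term $-2\Xi$ comes from the generators acting on $\alpha$ and $\beta$, and the other term from those acting on $\mu$ and $\nu$. This gives $X$ in Eq.~(\ref{XYZ}).

For $Y$, we use $\mathcal D_{\mu\nu}C=\mathcal D_\mu(\mathcal D_\nu C)-(\mathcal D_\mu C^{\nu\rho'})\nabla_{\rho'}C$, which yields
\begin{equation}
\mathcal D_{\mu\nu}C^{\alpha\beta}\simeq\delta_{\nu\beta}\hat w^{\mu\alpha}-\delta_{\nu\alpha}\hat w^{\mu\beta}+(j_\nu j_\mu)^{\alpha\beta}
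+j_\mu^{\nu\rho}\bigl(\partial_\rho w-\tfrac12j_\rho\bigr)^{\alpha\beta}.
\end{equation}
The two required contractions are
\begin{align}
\mathcal D_{\mu\mu}C&\simeq m\theta w-\Xi,\nonumber\\
\mathcal D_{\alpha\mu}C^{\mu\beta}&\simeq(\theta-m)w^{\alpha\beta}-\frac{m+1}2P^{\alpha\beta}-u^\mu\partial_\alpha w^{\mu\beta}.
\end{align}
Exchanging the replicas doubles each term. Equation~(\ref{first}) similarly gives
\begin{equation}
\tfrac12Z^{\alpha\beta}\simeq(1-m)\theta w^{\alpha\beta}+u^\alpha\partial_\mu w^{\mu\beta}-2u^\mu\partial_\alpha w^{\mu\beta}-P^{\alpha\beta}-\frac m2u^\alpha u^\beta .
\end{equation}
The $(L,T)$ components of $u^\mu\partial_\alpha w^{\mu\beta}$ are $(\theta w_L,\;w_L-w_T)$. Those of $u^\alpha\partial_\mu w^{\mu\beta}$ are $(\theta w_L+m(w_L-w_T),\;0)$. Inserting them completes the derivation of Eq.~(\ref{XYZ}).

\section{Boundary layer at the cusp threshold}
\label{app:layer}

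We expand the fixed-point equations of Sec.~\ref{sec:branch} with $u\sim\kappa$ and $\delta m=m-m_0\sim\kappa^2$. Write $f=1-t_2-t_4-\dots$ and $h=h_2+\dots$, where the subscript gives the order in $\kappa$. Primes denote $u$ derivatives, and $s_\pm=t_2\pm u^2/2$.

At second order, the equation for $f$ is
\begin{equation}
m\kappa^2=s_+(t_2''+1)+m\,s_-t_2'/u .
\end{equation}
For $t_2=\kappa u+pu^2/2$, the coefficients of $\kappa u$ and $u^2$ give $\Phi=0$ and $F=0$. At $(m_0,p_0)$ this is therefore an exact solution for any $\kappa$. Below we set $m=m_0$, $p=p_0$, and $a=1+p_0$.

At the same order, the equation for $h$ is
\begin{equation}
(2-m)h_2+s_+h_2''+\Bigl[(m+4)\frac{t_2}u-\frac{m-4}2u\Bigr]h_2'=(2\kappa+au)(\kappa+pu).
\end{equation}
Its regular homogeneous solution is a nonterminating hypergeometric function that grows as $u^{4.54\ldots}$. It cannot be matched to a bounded outer solution at this order. This leaves the polynomial solution
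\begin{equation}
h_2=-\frac{115+131\sqrt5}{380}\kappa^2-\frac{15+27\sqrt5}{190}\kappa u+\frac{5\sqrt5-12}{19}u^2 .
\end{equation}

At fourth order, the equation for $f$ is
\begin{align}
s_+t_4''+m\frac{s_-}ut_4'+\Bigl(a+m\frac{t_2'}u\Bigr)t_4={}&-m\kappa^2t_2+a\Bigl(\frac{u^4}{24}+\frac{u^2t_2}2\Bigr)-(pu^2+2t_2)h_2+t_2s_+\nonumber\\
&-m\,u\,t_2'\Bigl(\frac{u^2}{24}+\frac{s_-}6\Bigr)-\delta m\Bigl(\frac{s_-t_2'}u-\kappa^2\Bigr).
\label{t4}
\end{align}
The operator on the left maps $u^j$ to
\begin{equation}
\frac a2(j-1)(j-3-\sqrt5)\,u^j+\kappa\,[j(j-1)+m(j+1)]\,u^{j-1}.
\end{equation}
A nonterminating series would again have a hypergeometric tail, now growing as $u^{3+\sqrt5}$. Matching allows at most $u^4$. Since $g$ and $\kappa$ fix the constant and linear terms of $f$, we have $t_4=c_4u^4+c_3u^3+c_2u^2$.

The powers $u^4$, $u^3$, and $u^2$ in Eq.~(\ref{t4}) give, in turn,
\begin{gather}
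c_4=\frac{5-10\sqrt5}{152},\qquad c_3=-\frac{669+410\sqrt5}{570}\kappa,\nonumber\\
c_2=-\frac{32103+13903\sqrt5}{1140}\kappa^2-\frac{5\sqrt5-11}4\delta m .
\end{gather}
The coefficient of $\kappa u$ gives the remaining condition,
\begin{equation}
(14+6\sqrt5)\,c_2=-\frac{645+249\sqrt5}{190}\kappa^2+\frac{7-3\sqrt5}2\,\delta m .
\end{equation}
Its solution is $\delta m=-A\kappa^2$, with $A$ as in Eq.~(\ref{A}). An outer term $u^{3+\sqrt5}$ with a coefficient of order one enters the layer only beyond fourth order, so it does not change $A$.

\end{document}
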